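# Formal rigidity of generic nonlinear perturbations of nilpotent vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study germs of holomorphic vector fields of $\mathbb C^n$, $n\ge3$, whose linear part is nilpotent and not of rank one. For a generic quadratic part, and for higher order terms outside a set of infinite codimension, we prove that every formal conjugacy with another holomorphic germ converges, and that formal orbital equivalence implies holomorphic orbital equivalence. No integrability or Diophantine condition is needed. In dimension $3$ this holds for every nilpotent singularity of Milnor number $2$. In particular, the nilpotent condition (A) of Stolovitch and Verstringe is not necessary for convergence. The proof rests on an interpolation estimate along a transcendental invariant manifold.

## 1. Introduction

Normal form theory aims at classifying germs of holomorphic vector fields at a singular point up to holomorphic changes of coordinates. It works with formal power series, so one has to decide when a formal conjugacy between two holomorphic germs is a true conjugacy. We answer this question for generic germs with nilpotent linear part of rank different from one, in every dimension $n\geq3$.

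### 1.1. Formal normal forms and rigidity

Let $\mathcal O$ and $\hat{\mathcal O}$ be the rings of convergent and formal power series in $x_1,\dots,x_n$, with maximal ideals $\mathfrak m$ and $\hat{\mathfrak m}$. A germ $X$ with nilpotent linear part $N$ is formally conjugate to a normal form $N+R$ with $[N^*,R]=0$, where $N^*$ is the adjoint of $N$ [Be], [CuS]. Other styles of normal form exist, and each involves choices. The following notions are independent of them.

**Definition 1.1.** A holomorphic germ $X$ is *rigid* if every formal diffeomorphism $\hat\Phi$ such that $\hat\Phi_*X$ is holomorphic is itself holomorphic. It is *orbitally rigid* if, whenever $\hat\Phi_*X$ is the product of a holomorphic germ $Y$ and a formal unit, there is a holomorphic diffeomorphism $\Phi$ such that $\Phi_*X$ is the product of $Y$ and a holomorphic unit.

### 1.2. Analytic classification problem

For a nonzero semi-simple linear part, Bruno [Br] proved that the normalizing transformation converges under a small divisors condition and a very restrictive condition (A) on the normal form. He also showed that normal forms violating (A) give rise to divergence.

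For a nilpotent linear part, Stróżyna and Żołądek proved that the reduction to the Takens form converges in the plane [SZ1] and can diverge in dimension $3$ [SZ2]. Gevrey estimates are given in [IL] and [BV]. Stolovitch and Verstringe [SV] obtained convergence when $N$ is regular (it has no Jordan block of size one) and the normal form is $N+fN^*$, with $f$ a first integral of both $N$ and $N^*$. They regard this as a nilpotent condition (A), and leave open whether it is necessary. The germs that satisfy it have infinite codimension.

Rigidity theorems for degenerate singularities are known in the plane. Cerveau and Moussu [CM] proved orbital rigidity for generic cusps; see also [EISV]. Generic planar germs with zero linear part were treated by Voronin [Vo] and by Ortiz-Bobadilla, Rosales-González and Voronin [ORV1], [ORV2]. These proofs use the fact that the foliation has codimension one, typically through a holonomy group in one variable. We know of no such theorem for generic perturbations of a nonzero nilpotent linear field in dimension $n\ge3$.

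### 1.3. Main results

From now on $n\geq3$. A set of germs with a given $2$-jet has *infinite codimension* if the codimension of the Zariski closure of its set of $k$-jets, among $k$-jets with that $2$-jet, tends to infinity with $k$.

**Theorem 1.2.** *Let $N$ be a nilpotent linear vector field of $\mathbb C^n$ whose rank is not $1$. There is an open dense set $\mathcal U_N$ of quadratic vector fields, of full measure, and Zariski open if $N^2\ne0$, with the following property. For each $Q\in\mathcal U_N$, all holomorphic germs with $2$-jet $N+Q$, outside a set of infinite codimension, are rigid and orbitally rigid.*

This covers every regular $N$, as well as $N=0$. For large $k$, rigidity is thus guaranteed by a nonempty Zariski open condition on the $k$-jets extending $N+Q$.

The theorem comes from a criterion. Let $p_1,\dots,p_n,s$ be positive integers and let $P=\operatorname{diag}(p_i)$. We say that $X$ has *principal part* $X_0$ if
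$$X_t(x):=t^{-s}t^{-P}X(t^Px)$$
tends to $X_0$ as $t\to0$. A *balance* is a point $c\neq0$ with $X_0(c)=-Pc$. By Euler's identity, the matrix $K=DX_0(c)+P$ satisfies $KPc=-sPc$. Its eigenvalues on $\mathbb C^n/\mathbb CPc$ are the *Kovalevskaya exponents* of $c$ (see [Yo], [Ch]). Consider the condition

**(K)** *$X$ has a principal part with a balance, one of whose Kovalevskaya exponents lies outside $[0,+\infty)$.*

An *invariant formal subvariety* of $X$ is a prime ideal $I\subset\hat{\mathcal O}$ with $X(I)\subset I$. Its dimension is that of $\hat{\mathcal O}/I$.

**Theorem 1.3.** *Let $X$ be a holomorphic germ satisfying* (K). *If $X$ has no invariant formal subvariety of dimension $d$ with $2\le d\le n-1$, then $X$ is rigid and orbitally rigid.*

The Milnor number of $X=\sum X^i\partial_i$ is $\dim\mathcal O/(X^1,\dots,X^n)$. For a nilpotent singularity its generic value is $2$.

**Theorem 1.4.** *Every holomorphic germ of $\mathbb C^3$ with nilpotent linear part and Milnor number $2$ is rigid and orbitally rigid.*

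**Remark 1.5.** For a rigid germ, a normalizing transformation of any style converges if and only if the corresponding normal form converges. For example,
$$y\partial_x+z\partial_y+x^2\partial_z$$
is a normal form in the sense of [SV], and is not of the form $N+fN^*$. By Theorem 1.4, every formal transformation taking a holomorphic germ to it converges. So the condition of [SV] is not necessary, in contrast with Bruno's condition (A).

**Remark 1.6.** If a real analytic germ with rigid complexification is $C^\infty$ conjugate to another real analytic germ, then the Taylor series of the conjugacy is an analytic conjugacy.

Our method does not cover linear parts of rank one. For these, the exponents found in Section 5.1 are all positive. Nor do we discuss whether a given germ has a convergent normal form.

### 1.4. Geometric interpretation

A balance is a singular point of the foliation on the divisor of a weighted blow-up. Condition (K) says that the eigenvalue transverse to the divisor and at least one other eigenvalue lie in a common open half-plane bounded by a line through $0$. The eigenvalues in that half-plane define an invariant manifold $W$ of dimension at least $2$, along which the singular point is of Poincaré type.

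Divergence can therefore come only from the directions transverse to $W$. However, the image of $W$ in $\mathbb C^n$ is in general contained in no formal hypersurface. A power series on $\mathbb C^n$ is then determined by its restriction to $W$. We prove a quantitative form of this fact, which replaces all estimates of small divisors and all analysis of resonances.

### 1.5. Sketch of the proof

We use coordinates $(u,v)$ on the blow-up in which $W$ is close to $\{v=0\}$, and we give $v$ a large weight $\kappa$. The conjugacy equation controls the coefficient of $u^\alpha v^\beta$ when $|\alpha|$ is large compared with $|\beta|$, because the denominators are then big in the sense of [St]. Section 3 shows that each remaining coefficient is bounded, up to an exponential factor, by coefficients of at most half its weight. Section 4 combines these two bounds in a majorant argument. Section 5 checks the hypotheses for generic germs.

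The alternative between convergence and the existence of a subvariety is in the spirit of the Schneider–Lang–Bombieri method [Bo].

### 1.6. Rigidity requires a condition

The exceptional set in Theorem 1.2 can be nonempty. Let $n$ be even and let $X$ be the vector field of the equation $x^{(n)}=x^2$. Its quadratic part lies in the set $\mathcal U_N$ of Section 5.1. Multiplying the equation by $x'$ and integrating by parts gives a polynomial first integral $H$. If $\hat f$ is a divergent series with $\hat f(0)=0$, then $\exp(\hat f(H)X)$ is a divergent conjugacy of $X$ with itself.

## 2. Background

For a polynomial $f$, scalar or vector valued, $\|f\|$ is the sum of the moduli of its coefficients. We write $J^d$ for truncation at degree $d$, and $p=\max p_i$. In Sections 2 to 4, $X$ satisfies (K).

### 2.1. The weighted blow-up

Number the coordinates so that $c_1\ne0$. For $w=(0,w_2,\dots,w_n)$ put
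$$\pi(t,w)=t^P(c+w).$$
The Jacobian of $\pi$ is a nonzero constant times $t^{p_1+\dots+p_n-1}$, and $\pi$ is at most $p_1$-to-one off $\{t=0\}$. Write $X_t(c+w)=\xi\,P(c+w)+\eta$, where $\xi$ is scalar and $\eta$ has zero first component. The holomorphic vector field $Z=\xi\,t\partial_t+\eta\cdot\partial_w$ satisfies
$$(Xf)\circ\pi=t^sZ(f\circ\pi).\tag{1}$$
We have $\xi(0)=-1$, $\eta(0)=0$ and $\partial_w\eta(0)w\equiv Kw$ modulo $Pc$. So the eigenvalues of $Z$ at $0$ are $-1$ and the Kovalevskaya exponents.

### 2.2. The invariant manifold

By (K), there is $\omega$ with $|\omega|=1$ such that $-1$ and at least one exponent lie in $\{\rho:\operatorname{Re}(\omega\rho)>0\}$. Split $w=(w',w'')$ along the generalized eigenspaces of $\partial_w\eta(0)$, where $w'$ corresponds to the exponents in this half-plane. Put $u=(t,w')\in\mathbb C^{n'}$, so that $n'\ge2$. The linear part of $Z$ has the form
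$$\dot u=\Lambda_+u,\qquad \dot w''=\Lambda_-w''+t\cdot\text{const}.$$

There is a unique formal invariant manifold $W=\{w''=\varphi(u)\}$ with $\varphi(0)=0$. Indeed, the homogeneous parts of $\varphi$ are found successively by inverting $\Lambda_+u\cdot\partial_u-\Lambda_-$, and the eigenvalues $\rho$ of this operator satisfy $\operatorname{Re}(\omega\rho)>0$. They depend only on $X_0$, so each coefficient of $\varphi$ is a polynomial in the coefficients of $X-X_0$.

Define
$$\mathfrak b_j=\{f\in\hat{\mathcal O}:\operatorname{ord}(f\circ\pi|_W)\ge j\},\qquad \mathfrak p=\bigcap_j\mathfrak b_j .$$

**Lemma 2.1.** *The ideal $\mathfrak p$ is prime and invariant, and $\dim\hat{\mathcal O}/\mathfrak p\ge2$.*

*Proof.* It is the kernel of a morphism to $\mathbb C[[u]]$, and it is invariant by (1). By the Jacobian criterion [Ma, §30], the differentials $df$, $f\in\mathfrak p$, span a space of dimension $\operatorname{ht}\mathfrak p$ over the fraction field of $\hat{\mathcal O}/\mathfrak p$. They annihilate the differential of $\pi|_W$, which has rank $n'$. Hence $\operatorname{ht}\mathfrak p\le n-n'$. ∎

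Let $\mu_+>0$ be the least value of $\operatorname{Re}(\omega\rho)$ on the spectrum of $\Lambda_+$. Let $\mu_-$ be the spectral radius of $\Lambda_-$, with $\mu_-=0$ if $n'=n$. Fix an integer $B\ge4(1+\mu_-/\mu_+)$ and put $A=40(n+2)B$. These numbers do not depend on $X-X_0$. Consider the condition

**(D)** *$\mathfrak b_j\subset\hat{\mathfrak m}^{A+1}$ for some $j$.*

Chevalley's lemma says that a decreasing sequence of ideals of $\hat{\mathcal O}$ with intersection $\mathfrak p$ is eventually contained in $\mathfrak p+\hat{\mathfrak m}^{A+1}$. So (D) holds if $\mathfrak p=0$.

**Theorem 2.2.** *A holomorphic germ satisfying* (K) *and* (D) *is rigid. If its components have no common factor, it is also orbitally rigid.*

This implies Theorem 1.3. Under its hypothesis $\mathfrak p=0$ by Lemma 2.1, and a common factor would give an invariant hypersurface.

### 2.3. The weight

Assume (D) until the end of Section 4. Fix a positive multiple $\lambda$ of $10$ so large that
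$$\kappa:=4B\lambda\quad\text{satisfies}\quad \kappa\ge p_1+\dots+p_n,\qquad\mathfrak b_\kappa\subset\hat{\mathfrak m}^{A+1}.$$
Put $v=w''-J^\kappa\varphi(u)$ and $y=(u,v)$. Give weight $1$ to each $u_i$ and weight $\kappa$ to each $v_i$. For $G\in\mathbb C[[y]]$, let $\nu(G)$ be the least weight of a monomial of $G$, and let $T_DG$ be the sum of the terms of weight $<D$. For $f\in\hat{\mathcal O}$ we write $\nu(f)=\nu(f\circ\pi)$. Since $v|_W$ has order $>\kappa$,
$$\operatorname{ord}f\le A\ \Longrightarrow\ \nu(f)<\kappa.\tag{2}$$

Write $Z=Z_0+Z'$ with $Z_0=\Lambda_+u\cdot\partial_u+\Lambda_-v\cdot\partial_v$. The invariance of $W$ gives
$$\nu(Z'u_i)\ge2,\qquad\nu(Z'v_i)\ge\kappa+1.\tag{3}$$
After linear changes of $u$ and of $v$ that keep $u_1=t$, the matrices $\Lambda_\pm$ are triangular, and the moduli of the off-diagonal entries in each row have sum at most $\mu_+/4$. If $G$ is homogeneous of degree $a$ in $u$ and $b$ in $v$, then
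$$\|Z_0G\|\geq\big(\mu_+a-\mu_-b-\tfrac14\mu_+(a+b)\big)\|G\|.$$
By the choice of $B$,
$$\|Z_0G\|\ge\tfrac12\mu_+(a+b)\|G\|\qquad\text{if }a+b>Bb.\tag{4}$$

Below, $C>1$ denotes various constants independent of $f$, $d$ and $D$. We often use Cauchy's inequalities in the following form: if $G$ is holomorphic on a fixed polydisc, then $\|T_DG\|$ and $\|J^DG\|$ are at most $C^D\sup|G|$ for $D\geq1$.

## 3. The interpolation estimate

The main result of this section is the following.

**Proposition 3.1.** *For all $f\in\hat{\mathcal O}$ and $d\ge1$,*
$$\|J^df\|\le C^d\,\|T_{\lambda d}(f\circ\pi)\|.$$

In particular $f$ converges if $f\circ\pi$ does, which is a special case of Gabrielov's theorem [Ga]. What matters here is that $\lambda$ is much smaller than $\kappa$.

### 3.1. A multiplicity estimate

The next lemma is an inequality of Izumi type [Iz] with a small constant. Its proof follows a standard use of $L^2$ extension; compare [De] and [ELS].

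**Lemma 3.2.** *For $f\ne0$ in $\hat{\mathcal O}$, we have $\nu(f)\le\frac{\lambda}{10}\operatorname{ord}f$.*

*Proof.* A high truncation of a counterexample is again a counterexample. So we may assume that $f$ is a polynomial of order $d\ge1$. Take a line through $0$, with coordinate $\zeta$, on which $f$ has order $d$. On this line $|\zeta^A|^2|f|^{-2A/d}$ is bounded near $0$.

The Ohsawa–Takegoshi theorem [OT] says that a holomorphic function on a linear section of a ball, square integrable against $e^{-\psi}$ with $\psi$ plurisubharmonic, has a holomorphic extension to the ball with the same property. So $\zeta^A$ extends to a function $g$ on a small ball with $\int|g|^2|f|^{-2A/d}<\infty$. We have $\operatorname{ord}g\le A$, hence $\nu(g)<\kappa$ by (2).

Let $G=(g\circ\pi)\operatorname{Jac}\pi$. Then $\nu(G)\le2\kappa$, and $|G|^2|f\circ\pi|^{-2A/d}$ is integrable near $y=0$. On the polydisc $\{|u_i|<r,\ |v_i|<r^\kappa\}$ we have $|f\circ\pi|\le Cr^{\nu(f)}$. Since monomials are orthogonal, the integral of $|G|^2$ over this polydisc is at least $C^{-1}r^{2\nu(G)+2n\kappa}$. Letting $r\to0$ gives $A\nu(f)/d\le(n+2)\kappa$. Finally $(n+2)\kappa/A=\lambda/10$. ∎

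### 3.2. The estimate on a large subspace

Let $\mathfrak a_D=\{f:\nu(f)\ge D\}$. This ideal contains $\hat{\mathfrak m}^D$. We compare two seminorms on $\hat{\mathcal O}$, both with kernel $\mathfrak a_D$:
$$|f|_D=\|T_D(f\circ\pi)\|,\qquad[f]_D=\inf\{\|g\|:\ g\text{ a polynomial},\ f-g\in\mathfrak a_D\}.$$
In the infimum we may assume $\deg g<D$.

**Lemma 3.3.** *For each $\varepsilon>0$ there is $C$ such that, for all large $D$, the inequality $[f]_D\le C^D|f|_D$ holds on a linear subspace $V_D\subset\hat{\mathcal O}$ of codimension at most $\varepsilon D^n$.*

*Proof.* We use the semigroup of initial exponents, as in the theory of Newton–Okounkov bodies [KK]. Order $\mathbb N^n$ by weight, and then lexicographically. For $f\neq0$, let $\operatorname{in}(f)$ be the least exponent occurring in $f\circ\pi$. These exponents form a semigroup $\Gamma$, and each of them is attained by a polynomial. If $\Gamma_D$ is the set of those of weight $<D$, then $\dim\hat{\mathcal O}/\mathfrak a_D=\#\Gamma_D\le D^n$.

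Let $\Gamma'\subset\Gamma$ be a finitely generated subsemigroup that generates the same group as $\Gamma$. Let $\mathcal C'\subset\mathcal C$ be the closed convex cones they span. By Khovanskii's theorem [KK, §1], there is $\gamma_0\in\Gamma'$ such that $\Gamma'$ contains every point of this group lying in $\gamma_0+\mathcal C'$. Hence $\Gamma\setminus\Gamma'\subset\mathcal C\setminus(\gamma_0+\mathcal C')$. We can choose $\Gamma'$ so that the part of $\mathcal C\setminus\mathcal C'$ of weight $\le1$ has volume $<\varepsilon/2$. Counting lattice points gives $\#(\Gamma_D\setminus\Gamma'_D)\le\varepsilon D^n/2$ for large $D$.

Represent the generators of $\Gamma'$ by polynomials whose pull-backs have initial coefficient $1$. For each $\gamma\in\Gamma'_D$, choose a product $g_\gamma$ of at most $D$ of them with $\operatorname{in}(g_\gamma)=\gamma$. Then $\|g_\gamma\|\le C^D$ and $|g_\gamma|_D\le C^D$.

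Let $\mathsf M$ be the square matrix whose entry $(\gamma',\gamma)\in\Gamma'_D\times\Gamma'_D$ is the coefficient of $y^{\gamma'}$ in $g_\gamma\circ\pi$. It is triangular with unit diagonal. So its singular values have product $1$, and each is at most $C_0^D$ for some fixed $C_0>1$. It follows that at most $\varepsilon D^n/2$ of them are smaller than $C_0^{-2D/\varepsilon}$.

Thus $\|\zeta\|_2\le C_0^{2D/\varepsilon}\|\mathsf M\zeta\|_2$ on a subspace $E$ of codimension at most $\varepsilon D^n/2$. The space $V_D=\{\sum\zeta_\gamma g_\gamma:\zeta\in E\}+\mathfrak a_D$ has the required properties. ∎

### 3.3. Differential operators

Write $\partial^{[\beta]}=\partial^\beta/\beta!$. Let $\mathcal D_\ell$ be the span of the *monomials* $x^\alpha\partial^{[\beta]}$ with all $\alpha_i,\beta_i\le\ell$. We give it the norm equal to the sum of the moduli of the coefficients in this basis. Put $\kappa'=\kappa+p$.

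**Lemma 3.4.** *Let $L=x^\alpha\partial^{[\beta]}$ with $\kappa'|\beta|\le D$, and let $j\in\{1,2,3,4\}$. Then*
$$|Lf|_{jD}\le C^D|f|_{(j+1)D},\qquad[Lf]_{jD}\le C^D[f]_{(j+1)D},$$
*with $C$ independent of $L$.*

*Proof.* The functions $x^\alpha\circ\pi$ are bounded by $1$ on a fixed polydisc, so we may assume $\alpha=0$. The map $\pi$ is a local biholomorphism at $(1,0)$. Hence, for small $z\in\mathbb C^n$, we can write $c+w+t^{p}t^{-P}z=\theta^P(c+w^*)$ with $\theta,w^*$ holomorphic in $(y,z)$. The map $\sigma(y,z)=(t\theta,w^*)$ satisfies
$$\sigma(y,0)=y,\qquad\pi(\sigma(y,z))=\pi(y)+t^pz.$$

Let $L_\beta G$ be the coefficient of $z^\beta$ in $G\circ\sigma$. Then
$$L_\beta(f\circ\pi)=t^{p|\beta|}\,(\partial^{[\beta]}f)\circ\pi .$$
The operator $L_\beta$ is a differential operator of order at most $|\beta|$ with holomorphic coefficients, so it lowers weights by at most $\kappa|\beta|$. Therefore $T_{jD}((\partial^{[\beta]}f)\circ\pi)$ can be computed from $G=T_{(j+1)D}(f\circ\pi)$ alone. Since $|G\circ\sigma|\le\|G\|$ on a fixed polydisc, Cauchy's inequalities give the first estimate.

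In particular $L\mathfrak a_{(j+1)D}\subset\mathfrak a_{jD}$. The second estimate now follows from $\|Lg\|\le2^{\deg g}\|g\|$. ∎

The next lemma is a quantitative form of the simplicity of the Weyl algebra.

**Lemma 3.5.** *If $M\in\mathcal D_\ell$ and $\|M\|=1$, then $1=\sum_ia_iL_i'ML_i$, where the $L_i,L'_i$ are monomials of $\mathcal D_{2\ell}$ and $\sum|a_i|\le C^{\ell+1}$.*

*Proof.* Some coefficient of $M$ has modulus at least $(\ell+1)^{-2n}$. So it suffices to express each coefficient of $M$, viewed as a scalar operator, by a universal formula of the stated form. By taking tensor products, we may work in one variable.

Write $M=\sum M_b(x)\partial^{[b]}$, and put $\Delta M=Mx-xM=\sum_{b\geq1} M_b\partial^{[b-1]}$. Then
$$M_b=\sum_{j=0}^{\ell-b}(-1)^j(\Delta^{b+j}M)\,\partial^{[j]}.$$
For a polynomial $g=\sum_{a\le\ell}g_ax^a$, put $g^{[i]}=g^{(i)}/i!$. As operators,
$$g^{[i]}=\sum_{j=0}^i(-1)^j\partial^{[i-j]}\circ g\circ\partial^{[j]},\qquad g_a=\sum_{j=0}^{\ell-a}\binom{a+j}{j}(-x)^jg^{[a+j]}.$$
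Apply these formulas to $g=M_b$. The left factors obtained have the form $x^i\partial^{[j]}x^k$ and the right factors have the form $x^i\partial^{[j]}\partial^{[k]}$, with $i,j,k\le\ell$. They lie in $\mathcal D_{2\ell}$ and have norm at most $4^\ell$. The moduli of the numerical coefficients have sum at most $C^{\ell+1}$. ∎

### 3.4. Proof of Proposition 3.1

We show that
$$[f]_D\le C^D|f|_{5D}\qquad\text{for all }f\text{ and }D\geq1.\tag{5}$$
The counting argument is modelled on Joseph's proof of Bernstein's inequality (see [Co, Ch. 9]). By finite dimensionality we may assume that $D$ is large.

Let $\ell=\lfloor D/(2n\kappa')\rfloor$, so that Lemma 3.4 applies to all monomials of $\mathcal D_{2\ell}$. Lemma 3.3 with $\varepsilon=(6n\kappa')^{-n}$ gives a subspace $V=V_{3D}$ of codimension $b<(\ell+1)^n$.

Fix $f$, and consider the classes in $\hat{\mathcal O}/V$ of the series $Lf$, where $L$ is a monomial of $\mathcal D_{2\ell}$. Among these classes choose a basis $L_1f,\dots,L_rf$ of their span, $r\le b$, whose determinant has maximal modulus. By Cramer's rule, every monomial $L$ of $\mathcal D_{2\ell}$ can be written
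$$L=\sum_{i\le r}a_iL_i+L^\circ,\qquad|a_i|\le1,\quad L^\circ f\in V.$$
Since $\dim\mathcal D_\ell=(\ell+1)^{2n}>b^2$, there is $M\in\mathcal D_\ell$ with $\|M\|=1$ and $ML_if\in V$ for all $i\le r$.

Lemmas 3.3 and 3.4 give
$$[L^\circ f]_{3D}\le C^D|f|_{5D},\qquad[ML_if]_{3D}\le C^D|f|_{5D}.$$
Applying $M$ to $L^\circ f$ and summing, we get $[MLf]_{2D}\le C^D|f|_{5D}$. Hence $[L'MLf]_D\le C^D|f|_{5D}$ for all monomials $L,L'$ of $\mathcal D_{2\ell}$. Now (5) follows from Lemma 3.5.

Finally take $D=\lambda d/10+1$. By Lemma 3.2, $\mathfrak a_D\subset\hat{\mathfrak m}^{d+1}$, so $\|J^df\|\le[f]_D$. Since $5D\le\lambda d$, the proposition follows from (5). ∎

## 4. The induction towards convergence

### 4.1. The majorant argument

**Proposition 4.1.** *Let $\Psi$ be a vector of formal series in $y$ with $\Psi(0)=0$. Suppose that $Z\Psi=F(y,\Psi)$, where $F$ is holomorphic at the origin, and that for large $d$*
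$$\|J^d\Psi\|\le C^d\big(1+\|T_{2\lambda d}\Psi\|\big).\tag{6}$$
*Then $\Psi$ converges.*

*Proof.* Note that $F(0,0)=0$. Put $F_1=\partial_\Psi F(0,0)$. The equation reads
$$(Z_0-F_1)\Psi=R,\qquad R:=F(y,\Psi)-F_1\Psi-Z'\Psi .$$
Let $G_{a,b}$ denote the part of $G$ of degree $a$ in $u$ and $b$ in $v$. By (4), there is $d_0$ such that
$$\tfrac14\mu_+(a+b)\|\Psi_{a,b}\|\le\|R_{a,b}\|\qquad\text{if }a+b\ge d_0,\ a+b>Bb.\tag{7}$$
We take $d_0$ so large that (6) also holds for $d\ge d_0$.

For small $r>0$, put $\|G\|_r=\sum\|G_{a,b}\|r^{a+\kappa b}$. This norm is submultiplicative. Define
$$S_D=\sum_{a+\kappa b<D}(a+b)\|\Psi_{a,b}\|\,r^{a+\kappa b}.$$
Then $S_1=0$. Assume that $r$ and $S_D$ are less than a small fixed constant. We bound three parts of $S_{D+1}$, with constants independent of $r$ and $D$.

*Terms with $a+b<d_0$.* There are finitely many, and they contribute at most $Cr$.

*Terms with $d_0\le a+b\le Bb$.* Fix $b\geq1$ with $\kappa b\le D$, and apply (6) with $d=Bb$. Here $2\lambda d=\kappa b/2\le D$. So the terms with this value of $b$ contribute at most
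$$Bb\,r^{\kappa b}\,\|J^{Bb}\Psi\|\le C^br^{\kappa b}\big(1+r^{-\kappa b/2}S_D\big)\le2C^br^{\kappa b/2}.$$
The sum over $b\geq1$ is at most $Cr$.

*Terms with $a+b\ge d_0$ and $a+b>Bb$.* By (7), they contribute at most $C\|T_{D+1}R\|_r$. By (3) and the definition of $F_1$, the polynomial $T_{D+1}R$ depends only on $T_D\Psi$. Moreover (3) gives $\|Z'y^\gamma\|_r\le Cr|\gamma|\,\|y^\gamma\|_r$ for every monomial $y^\gamma$. Hence
$$\|T_{D+1}R\|_r\le C(r+S_D^2)+CrS_D.$$

Altogether $S_{D+1}\le C_1(r+S_D^2)$. For small $r$, induction gives $S_D\le2C_1r$ for all $D$. So $\Psi$ converges. ∎

### 4.2. Convergence of conjugacies

We prove the first part of Theorem 2.2. Let $Y=\hat\Phi_*X$ be holomorphic. Composing with the inverse of a truncation of $\hat\Phi$, we may assume that $\hat\Phi-\mathrm{id}$ and $Y-X$ have order $>p+s$. Then $Y$ has principal part $X_0$, and
$$\hat\Phi\circ\pi=t^P(c+\Psi),\qquad\Psi(0)=0.$$
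By (1), the equation $X(\hat\Phi)=Y\circ\hat\Phi$ becomes
$$Z\Psi=Y_t(c+\Psi)-\xi P(c+\Psi).$$
For $d\ge p$, Proposition 3.1 gives
$$\|J^d\Psi\|\le\|J^{2d}(\hat\Phi\circ\pi)\|\le C^d\|J^{2d}\hat\Phi\|\le C^d\|T_{2\lambda d}(\hat\Phi\circ\pi)\|\le C^d(1+\|T_{2\lambda d}\Psi\|).$$
So $\Psi$ converges by Proposition 4.1, and $\hat\Phi$ converges by Proposition 3.1. ∎

### 4.3. Orbital equivalence

We prove the second part of Theorem 2.2. Suppose that the components of $X$ have no common factor, and that $X(\hat\Phi)=\hat g\cdot Y\circ\hat\Phi$ with $Y$ holomorphic and $\hat g(0)\ne0$. The map $\hat\Phi$ may diverge, since it can be moved along the orbits of $Y$. We remove this freedom in two ways, at the cost of poles of relatively small order, and compare the results.

**Preparation.** Let $\ell_1=x_1$. Choose $\ell_2=x_1+\phi$, with $\phi\in\mathfrak m^{p+1}$, so that $X(\ell_1)$ and $X(\ell_2)$ are coprime. To see that this is possible, let $f$ be an irreducible factor of $X(\ell_1)$. For some $i,j$, it does not divide
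$$x_j^{p+1}X^i=X(x_ix_j^{p+1})-x_iX(x_j^{p+1}).$$
So the $\phi$ with $f\mid X(\phi)$ form a proper subspace of $\mathfrak m^{p+1}$, and we need only avoid finitely many such subspaces.

Complete $X(\ell_1),X(\ell_2)$ by $h_3,\dots,h_n$ to a system of parameters of $\mathcal O$. It generates an ideal $\mathfrak h$ containing some power $\mathfrak m^q$. Put $e=2(p_1+s)$, and fix an integer $k>\max(2\lambda e,4\lambda q)$.

Using truncations of $\hat\Phi$ and $\hat g$, we may assume that $\hat\Phi-\mathrm{id}$ and $Y-X$ have order $>2kq+p+s$. Put $h_i=Y(\ell_i)$ for $i=1,2$, and $H=h_1h_2$. By Nakayama's lemma, $h_1,\dots,h_n$ generate $\mathfrak h$. For $i=1,2$, the functions $h_i(t^Px)$ and $X(\ell_i)(t^Px)$ are $t^{p_1+s}$ times units near $(t,x)=(0,c)$. In particular $H\circ\pi$ is $t^e$ times a unit.

The ring $\mathcal O$ is free over $\mathbb C\{h_1,\dots,h_n\}$ with a finite basis $(b_\mu)$, which is also a basis of $\hat{\mathcal O}$ over $\mathbb C[[h_1,\dots,h_n]]$. If $f$ is a polynomial, its components in this basis are holomorphic and bounded by $C\|f\|$ on a fixed polydisc. This follows from the open mapping theorem, applied to the direct image of the structure sheaf under the finite flat map $(h_1,\dots,h_n)$.

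Call a series $G=\sum_{i\ge0}\phi_iH^{-i}$ *admissible* if $\phi_i\in\mathfrak h^{ki}\hat{\mathcal O}$ for all $i$. It has a pull-back $\tilde G=G\circ\pi\in\mathbb C[[y]]$. Expanding the $\phi_i$ gives a Laurent expansion
$$G=\sum G_{\mu\alpha}\,b_\mu h_1^{\alpha_1}\cdots h_n^{\alpha_n}.$$
With $|\alpha|=\sum\alpha_j$, the term $\phi_iH^{-i}$ contributes only to exponents satisfying
$$\alpha_1,\alpha_2\ge-i,\qquad\alpha_3,\dots,\alpha_n\ge0,\qquad|\alpha|\ge(k-2)i.\tag{8}$$

**Lemma 4.2.** *Let $G$ be admissible.*

(a) *For large $d$, $\|J^{d+p}\tilde G\|\le C^d\|T_{2\lambda d}\tilde G\|$.*

(b) *If $\tilde G$ converges, then so does the pull-back of every subseries of the Laurent expansion of $G$.*

*Proof.* Put $j=\lceil2\lambda d/k\rceil$ and $f_d=\sum_{i\le j}\phi_iH^{j-i}\in\hat{\mathcal O}$. Then
$$f_d\circ\pi\equiv(H\circ\pi)^j\,\tilde G\pmod{t^{kj}},\qquad kj\ge2\lambda d.$$
By Proposition 3.1,
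$$\|J^{2d}f_d\|\le C^d\|T_{2\lambda d}\tilde G\|.\tag{9}$$
A bound of the same form then holds for $J^{2d}((H\circ\pi)^j\tilde G)$. For large $d$ we have $ej+p\le d$, so division by $(H\circ\pi)^j$ gives (a).

For (b), take $d=q(|\alpha|+3)$. Then $(k-2)j>|\alpha|$. By (8), $G_{\mu\alpha}$ is the coefficient of $b_\mu h^\alpha H^j$ in $f_d$. Since $q(|\alpha|+2j+1)\le2d$, this coefficient depends only on $J^{2d}f_d$. So (9) and Cauchy's inequalities give $|G_{\mu\alpha}|\le C^{|\alpha|+1}$.

On the other hand, (8) and $e/(k-2)\le1/2$ give $|h^\alpha\circ\pi|\le(C|t|^{1/2})^{|\alpha|}$ near $y=0$. The number of exponents with a given $|\alpha|$ grows polynomially. So the pulled back expansion converges normally near $0$. ∎

**Two normalizations.** Let $\mathrm{Fl}^\tau$ be the flow of $Y$, and let $i\in\{1,2\}$. By Taylor's formula,
$$\ell_i\big(\mathrm{Fl}^{\,h_i(x)\sigma}(x+h_i(x)^2z)\big)-\ell_i(x)=h_i(x)^2\big(\sigma+O(z)+O(\sigma^2)\big),$$
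where the last factor is holomorphic in $(x,z,\sigma)$. It vanishes for $\sigma=\sigma_i(x,z)$, a holomorphic function with $\sigma_i(x,0)=0$. Put
$$\tau_i=h_i\,\sigma_i\big(x,(\hat\Phi-x)/h_i^2\big),\qquad\Phi_i=\mathrm{Fl}^{\tau_i}(\hat\Phi).$$
Then $\ell_i\circ\Phi_i=\ell_i$. Expanding in powers of $z$ shows that $\tau_i$ and the components of $\Phi_i$ are admissible. Their Laurent expansions contain negative powers of $h_i$ only.

We can write $\tilde\Phi_i=t^P(c+\Psi_i)$ with $\Psi_i(0)=0$. The vector $t^sZ\tilde\Phi_i$ is a multiple of $Y\circ\tilde\Phi_i$, and the relation $\ell_i\circ\tilde\Phi_i=\ell_i\circ\pi$ determines the factor. This gives
$$Z\Psi_i=\frac{X(\ell_i)\circ\pi}{h_i(t^P(c+\Psi_i))}\,Y_t(c+\Psi_i)-\xi P(c+\Psi_i).$$
The right side is holomorphic in $(y,\Psi_i)$. Lemma 4.2(a) gives (6), so $\Psi_1$ and $\Psi_2$ converge by Proposition 4.1.

**Removing the poles.** We have $\tilde\Phi_1=\mathrm{Fl}^{\tilde\tau_1-\tilde\tau_2}(\tilde\Phi_2)$. So $t^s(\tilde\tau_1-\tilde\tau_2)$ is the time that the flow of $Y_t$ takes to carry $c+\Psi_2$ to the hyperplane $\{x_1=c_1\}$. Since $X_0^1(c)\ne0$, the implicit function theorem shows that $\tilde\tau_1-\tilde\tau_2$ converges.

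Write $\tau_1=\chi+\tau^-$, where $\tau^-$ collects the terms with $\alpha_1<0$. Then $\chi\in\hat{\mathfrak m}$. The series $\tau^-$ is also the part of $\tau_1-\tau_2$ with $\alpha_1<0$, so $\tilde\tau^-$ converges by Lemma 4.2(b).

The formal diffeomorphism $\Phi=\mathrm{Fl}^\chi(\hat\Phi)$ satisfies $\Phi\circ\pi=\mathrm{Fl}^{-\tilde\tau^-}(\tilde\Phi_1)$. Hence it converges, by Proposition 3.1. Finally
$$X(\Phi)=(\hat g+X\chi)\,Y\circ\Phi .$$
The factor $\hat g+X\chi$ is a unit, and it converges because it is a quotient of convergent series. This completes the proof of Theorem 2.2. ∎

## 5. Genericity of the hypotheses

### 5.1. Condition (K)

Take Jordan coordinates $x_{i,j}$, $0\le j<n_i$, so that $N(x_{i,j})=x_{i,j+1}$ with $x_{i,n_i}=0$. Let $m=\max n_i$, and let $l$ be the number of blocks of size $m$. Let the entry of $P$ corresponding to $x_{i,j}$ be $m+j$, and let $s=1$.

Every germ with $2$-jet $N+Q$ then has the same principal part $X_0$. It consists of $N$ and of the terms $x_{i',0}x_{i'',0}\,\partial/\partial x_{i,m-1}$ of $Q$ with $n_i=m$. On the invariant subspace where the shorter blocks vanish, $X_0$ is a system
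$$\zeta^{(m)}=q(\zeta),\qquad\zeta\in\mathbb C^l,$$
with $q$ quadratic. The map $Q\mapsto q$ is linear and onto.

Assume that $q^{-1}(0)=\{0\}$, which is a nonempty Zariski open condition. Then $q$ induces a holomorphic self-map of $\mathbb P^{l-1}$, and this map has a fixed point. So $q(\zeta_0)=\zeta_0$ for some $\zeta_0\ne0$. The function
$$\zeta(\tau)=(-1)^m\,m(m+1)\cdots(2m-1)\,\tau^{-m}\zeta_0$$
is a solution, and its $(m-1)$-jet at $\tau=1$ is a balance. Looking for solutions of the variational equation proportional to $\tau^{\rho-m}$, we find that $\rho$ is an eigenvalue of $K$ whenever
$$g(\rho):=\prod_{j=m}^{2m-1}(1-\rho/j)$$
is an eigenvalue of $Dq(\zeta_0)$. It suffices to find a non-real $\rho$ of this kind.

*The case $m\ge3$.* The number $2$ is an eigenvalue of $Dq(\zeta_0)$. For $m\le j\le2m-1$ and $j'=3m-1-j$, we have $|(j-\rho)(j'-\rho)|\le jj'$ on $[0,3m-1]$. So $|g|\le1$ on this interval. Outside it, $g'$ does not vanish. Therefore $g=2$ has at most two real roots, counted with multiplicity, and it has a non-real root. We take $\mathcal U_N=\{Q:q^{-1}(0)=\{0\}\}$.

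*The case $m\le2$.* Since the rank of $N$ is not $1$, we have $l\ge2$. The pairs $(q,\zeta_0)$ with $q(\zeta_0)=\zeta_0\ne0$ form an affine bundle over $\mathbb C^l\setminus\{0\}$, of the same dimension as the space of all $q$. The function $\operatorname{tr}Dq(\zeta_0)$ is not constant on it. Hence the pairs for which it is real project into a closed semialgebraic set of positive real codimension. We define $\mathcal U_N$ by requiring that $q^{-1}(0)=\{0\}$ and that $q$ avoid this set. Then $Dq(\zeta_0)$ has a non-real eigenvalue, which gives a non-real $\rho$.

In both cases (K) holds for all germs with $2$-jet $N+Q$, $Q\in\mathcal U_N$.

### 5.2. Absence of invariant subvarieties

The next statement is a local counterpart of a theorem of Coutinho and Pereira on projective varieties [CP].

**Proposition 5.1.** *Let $X$ be a formal vector field having a principal part. Suppose that, for some $k_0$, its coefficients of degree $>k_0$ are algebraically independent over the field generated by the others. Then $X$ has finite Milnor number, and it has no invariant formal subvariety of dimension $d$ with $2\le d\le n-1$.*

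*Proof.* Derivations of the field $\mathbb C$ act on formal series coefficientwise. By the hypothesis, for every formal vector field $Y$ of order $>k_0$ there is a derivation $\delta$ of $\mathbb C$ with $\delta X=Y$. For a prime ideal $I$, put $R=\hat{\mathcal O}/I$ and $\mathcal N=\operatorname{Hom}_R(I/I^2,R)$. The map $\theta_\delta:f\mapsto\delta f\bmod I$ belongs to $\mathcal N$.

Suppose that all $X^i$ lie in a prime $I$ of height $n-1$. Since $I/I^2$ has rank $n-1$, there is a nontrivial relation $\sum r_iX^i=0$ in $I/I^2$ with $r_i\in R$. Applying $\theta_\delta$ gives $\sum r_iY^i=0$ in $R$ for all $Y$ of order $>k_0$. This is impossible, so the Milnor number is finite.

Now suppose that $I\ne0$ is an invariant prime of dimension $d\ge2$, and take $d$ minimal. For a formal vector field $Y$, let $\theta_Y\in\mathcal N$ be the map $f\mapsto Yf\bmod I$. These maps form a submodule $\mathcal N'$. By the Jacobian criterion, $\mathcal N'$ has the same positive rank as $\mathcal N$.

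Define $\nabla\theta=X\circ\theta-\theta\circ X$ on $\mathcal N$. Then
$$\nabla(r\theta)=X(r)\theta+r\nabla\theta,\qquad\nabla\theta_Y=\theta_{[X,Y]},\qquad\nabla\theta_\delta=-\theta_{\delta X}.$$
The last formula gives
$$\hat{\mathfrak m}^{k_0+1}\mathcal N'\subset\nabla\mathcal N.\tag{10}$$

We claim that $\nabla$ has a finite dimensional kernel on the torsion module $\mathcal T=\mathcal N/\mathcal N'$. The annihilator of $\mathcal T$ is invariant under $X$, hence so are its minimal primes [Se]. By minimality of $d$, they have dimension at most $1$. Up to a submodule of finite length, $\mathcal T$ therefore embeds in the sum of its localizations $\mathcal T_{\mathfrak q}$ at the minimal primes $\mathfrak q$ of dimension $1$.

The powers of $\mathfrak q$ give a finite $\nabla$-invariant filtration of $\mathcal T_{\mathfrak q}$. Its quotients are finite dimensional spaces with connection over $\operatorname{Frac}(\hat{\mathcal O}/\mathfrak q)\simeq\mathbb C((z))$. On this field $X$ is a nonzero multiple of $d/dz$, because the Milnor number is finite. So the horizontal vectors in each quotient form a finite dimensional space over $\mathbb C$. This proves the claim.

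The claim says that $\mathcal N'$ has finite codimension in $\nabla^{-1}(\mathcal N')$. Together with (10), it shows that $\nabla\mathcal N'$ has finite codimension in $\mathcal N'$, say $r_0$.

Give $x_i$ the degree $p_i$ and $\partial_i$ the degree $-p_i$. Let $F_j\subset\mathcal N'$ be the image of the vector fields all of whose terms have degree $\ge j$. Since $s\ge1$, we have $\nabla F_j\subset F_{j+1}$. On the finite dimensional space $\mathcal N'/F_{j+1}$, the kernel of $\nabla$ contains $F_j/F_{j+1}$, and its cokernel has dimension at most $r_0$. Hence $\dim F_j/F_{j+1}\le r_0$, and $\dim\mathcal N'/F_j=O(j)$.

But $F_{pj}\subset\hat{\mathfrak m}^j\mathcal N'$, and the Hilbert–Samuel function of $\mathcal N'$ grows like $j^d$ with $d\ge2$. This is a contradiction. ∎

*Proof of Theorem 1.2.* Fix $Q\in\mathcal U_N$. We use the same $X_0$, $c$, $\omega$ and $A$ for all formal vector fields with $2$-jet $N+Q$. Among these, let $\mathcal E$ be either the set of fields violating (D), or the set of fields with infinite Milnor number. By Theorem 2.2, it suffices to show in each case that $\mathcal E$ has infinite codimension.

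In each case $\mathcal E$ is defined by countably many constructible conditions $\Sigma_j$, each involving a finite jet. They are respectively $\mathfrak b_j\not\subset\hat{\mathfrak m}^{A+1}$ and $\hat{\mathfrak m}^j\not\subset(X^1,\dots,X^n)+\hat{\mathfrak m}^{j+1}$.

Let $E_k$ be the Zariski closure of the set of $k$-jets of $\mathcal E$. Its codimension is nondecreasing in $k$. Suppose that it is bounded, hence eventually constant. For large $k$, each component of $E_{k+1}$ of least codimension is then the preimage of such a component of $E_k$. So there are $k_0\geq2$ and an irreducible variety of $k_0$-jets whose preimage $E'_k$ is a component of $E_k$ for all $k\ge k_0$.

The jets of $\mathcal E$ lying in $E'_k$ are dense in it. Hence each $\Sigma_j$ holds on a dense Zariski open subset of some $E'_k$. Choose a countable field over which $E'_{k_0}$ and all these open sets are defined. Take a generic point of $E'_{k_0}$ over this field, and complete it by coefficients that are algebraically independent over the resulting extension. We obtain a field $X\in\mathcal E$ to which Proposition 5.1 applies.

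This $X$ has finite Milnor number. By Lemma 2.1 it has $\mathfrak p=0$, so it satisfies (D). This contradicts $X\in\mathcal E$. ∎

### 5.3. Dimension three

*Proof of Theorem 1.4.* A linear part of corank at least $2$ gives Milnor number at least $4$, so $N$ has a single Jordan block. The Milnor number is then $2$ exactly when the coefficient of $x^2\partial_z$ in Jordan coordinates is nonzero. After scaling,
$$X_0=y\partial_x+z\partial_y+x^2\partial_z,\qquad P=\operatorname{diag}(3,4,5).$$
The equation $g(\rho)=2$ of Section 5.1 reads $(\rho+1)(\rho^2-13\rho+60)=0$. So the exponents are $\rho_\pm=(13\pm i\sqrt{71})/2$. By Theorem 1.3, it suffices to exclude an invariant formal surface $\{f=0\}$.

In this proof, degrees are taken with respect to $P$. Suppose that $f$ divides $Xf$. No nonzero polynomial has degree $1$, so the lowest degree part $f_0$ of $f$ satisfies $X_0f_0=0$. For the same reason, each irreducible factor of $f_0$ is a first integral of $X_0$. We may therefore assume that $f_0$ is irreducible, of degree $d>0$.

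Write $f_0\circ\pi=t^d\bar f(w)$. The germ $\bar f$ is reduced, since $\pi$ is a local biholomorphism at $(1,0)$. Formula (1) for $X_0$ gives
$$\eta\cdot\partial_w\bar f=-d\,\xi\,\bar f.$$
The ratio $\rho_+/\rho_-$ is not real. So $\eta$ is linearizable, and its only invariant curves through $0$ are the two axes. In linearizing coordinates, $\bar f$ is thus a unit times $w_+^{k_+}w_-^{k_-}$ with $k_\pm\in\{0,1\}$. Comparing lowest terms gives $d=k_+\rho_++k_-\rho_-$, hence $d=13$.

Therefore $f_0=\alpha x^3y+\beta xz^2+\gamma y^2z$, and
$$X_0f_0=(3\alpha+\gamma)x^2y^2+(\alpha+2\beta)x^3z+(\beta+2\gamma)yz^2 .$$
This vanishes only if $\alpha=\beta=\gamma=0$, a contradiction. ∎
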